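# Singlet scalar dark matter below the neutrino floor from 40 GeV to 1 TeV in the Georgi-Machacek model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scan of the Georgi-Machacek model extended by a real singlet dark matter candidate found no viable singlet mass below about 57 GeV. It found direct detection cross sections under the neutrino floor only at 60–62 GeV and above about 150 GeV. We show analytically that the relic density and direct detection do not impose these restrictions. For every singlet mass from 40 GeV to 1 TeV we construct a point with the observed thermal relic density and a vanishing tree-level nucleon cross section. Each point satisfies perturbative unitarity, has the desired vacuum as its global minimum, and has Higgs couplings within 2% of their Standard Model values. We also realize exactly, at leading order, the flat direction of LHC Higgs coupling fits that motivated the model, with dark matter between 52 and 57 GeV. Finally, we show that the additional scalars cannot decouple along this direction.

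## I. INTRODUCTION

The LHC measures Higgs production cross sections only in combination with branching ratios. Suppose that every coupling of the 125 GeV Higgs boson $h$ is multiplied by a common factor $\kappa>1$, and that $h$ acquires a new partial width
$$\Gamma_{\rm new}=\kappa^2(\kappa^2-1)\,\Gamma_{\rm SM},\tag{1}$$
where $\Gamma_{\rm SM}=4.1$ MeV is the Standard Model (SM) width. All visible on-shell rates then keep their SM values [1]. This is the "flat direction." The Georgi-Machacek (GM) model [2] can supply the enhanced couplings [3].

Campbell, Godfrey, Logan and Poulin [4] supplied the new width by adding a stable real singlet $S$, which they required to be all of the dark matter. Their scan excluded $m_S\lesssim57$ GeV and left few points between 62 and 120 GeV. It reached below the neutrino floor [5] only for $m_S=60$–62 GeV and $m_S\gtrsim150$ GeV.

Bélanger *et al.* [6] updated the analysis for small triplet vacuum expectation value (vev). They took zero Higgs mixing and $m_S\geq100$ GeV, with invisible Higgs decays closed. Both studies assumed that the second custodial singlet $H$ is heavier than $h$. Reference [7] noted that the flat direction requires a special relation among the parameters of such a model. We know of no point that has been shown to satisfy this relation together with the dark matter constraints.

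In this paper we replace the scan by explicit constructions, and find the following.

1. For every $m_S$ between 40 GeV and 1 TeV there is a point with $\Omega h^2=0.12$ and zero tree-level nucleon cross section. It satisfies all the theoretical constraints and has an SM-like $h$.
2. There is a point with the same dark matter and stability properties that lies on the flat direction, including the diphoton coupling. It has $\kappa^2=1.018$, a fiveplet mass of 375 GeV, and $52<m_S<57$ GeV.
3. Anywhere on the flat direction, suppressing direct detection places an upper bound on $m_H$. At the value of $\kappa$ above, the bound is about 830 GeV.

The first construction uses $m_H<m_h$ for $m_S\leq61$ GeV and for $81\leq m_S\leq125$ GeV. At all other masses, and in the second construction, $m_H>m_h$.

The underlying mechanisms are known. Direct detection blind spots occur in two-Higgs-doublet models with a singlet [8]. Annihilation near poles and thresholds was studied in Refs. [9,10], and a light $H$ in the GM model in Ref. [11]. Annihilation into the additional GM scalars already appears in Refs. [4,6]. Our contribution is to show that these mechanisms can be combined with a stable vacuum and the measured Higgs couplings over the whole mass range.

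As in Ref. [4], we work at leading order and use the Boltzmann equation for the number density. All numbers are evaluated directly from the formulas given. We have not recast LHC searches for the cascade decays of the lighter spectra, and Sec. VI specifies which collider limits we have checked.

We describe the model in Sec. II, derive the theoretical constraints in Sec. III, and bound the relic density in Sec. IV. The parameter points are constructed in Sec. V. Sections VI–VIII compare them with collider, dark matter and Higgs data, and Sec. IX concludes. An appendix derives the couplings of $h$ to the charged scalars.

## II. THE MODEL AND ITS BLIND SPOT

We use the conventions of Refs. [4,12]. The scalars are a bidoublet $\Phi$, a bitriplet $X$ and the $Z_2$-odd singlet $S$, with potential
$$\begin{aligned}V={}&\tfrac12\mu_2^2\,{\rm Tr}\,\Phi^\dagger\Phi+\tfrac12\mu_3^2\,{\rm Tr}\,X^\dagger X+\lambda_1({\rm Tr}\,\Phi^\dagger\Phi)^2+\lambda_2\,{\rm Tr}\,\Phi^\dagger\Phi\;{\rm Tr}\,X^\dagger X\\
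&+\lambda_3\,{\rm Tr}(X^\dagger XX^\dagger X)+\lambda_4({\rm Tr}\,X^\dagger X)^2-\lambda_5\,{\rm Tr}(\Phi^\dagger\tau^a\Phi\tau^b)\,{\rm Tr}(X^\dagger t^aXt^b)\\
&-\left[M_1{\rm Tr}(\Phi^\dagger\tau^a\Phi\tau^b)+M_2{\rm Tr}(X^\dagger t^aXt^b)\right](UXU^\dagger)_{ab}\\
&+S^2\left(\tfrac12\mu_S^2+\lambda_a{\rm Tr}\,\Phi^\dagger\Phi+\lambda_b{\rm Tr}\,X^\dagger X\right)+\lambda_SS^4 .\end{aligned}\tag{2}$$
Here $\tau^a$ and $t^a$ are the doublet and triplet generators, and $U$ is the unitary rotation to the Cartesian basis.

The vevs are $\langle\Phi\rangle=(v_\phi/\sqrt2)I$ and $\langle X\rangle=v_\chi I$. We write
$$v_\phi=vc_H,\qquad w\equiv\sqrt3\,v_\chi=\sqrt{3/8}\;vs_H ,$$
with $v=246$ GeV and $c_H^2+s_H^2=1$. We trade $\mu_2^2$, $\mu_3^2$ and $\mu_S^2$ for the vevs and $m_S$.

In the basis of the custodial singlets contained in $\Phi$ and $X$, the mass matrix $\mathcal M^2$ has eigenvectors $(c_\alpha,-s_\alpha)$ for $h$ and $(s_\alpha,c_\alpha)$ for $H$. The symbol $h$ always denotes the 125 GeV state.

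Our constructions have $\lambda_3=M_2=0$. Defining
$$k=\frac{M_1}{8v_\chi},\qquad \nu=\lambda_2-\tfrac12\lambda_5-k,$$
the singlet mass matrix and the triplet and fiveplet masses become
$$\begin{gathered}\mathcal M_{11}^2=8\lambda_1v_\phi^2,\qquad \mathcal M_{12}^2=4\nu v_\phi w,\qquad \mathcal M_{22}^2=2kv_\phi^2+8\lambda_4w^2,\\
m_3^2=(2k+\tfrac12\lambda_5)v^2,\qquad m_5^2=(2k+\tfrac32\lambda_5)v_\phi^2 .\end{gathered}\tag{3}$$

The couplings of $h$ relative to the SM are
$$\kappa_f=\frac{c_\alpha}{c_H},\qquad \kappa_V=c_\alpha c_H-\sqrt{\tfrac83}\,s_\alpha s_H,\qquad \kappa_\gamma=\frac{8.33\,\kappa_V-1.84\,\kappa_f-F}{6.49}.\tag{4}$$
The tree-level couplings of $H$ follow from $(c_\alpha,-s_\alpha)\to(s_\alpha,c_\alpha)$. The charged scalar loops contribute
$$F=\frac v2\left[\frac{5g_5A_0(m_5)}{m_5^2}+\frac{g_3A_0(m_3)}{m_3^2}\right],\qquad A_0(m)=\frac{\arcsin^2\!\sqrt\tau-\tau}{\tau^2},\tag{5}$$
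where $\tau=m_h^2/4m^2$. The $hH_5H_5$ and $hH_3H_3$ couplings $g_5$ and $g_3$ are given in the appendix.

The rest of this section holds for any $\lambda_3$ and $M_2$. Equation (2) contains $\frac12S^2(g_hh+g_HH)$, with
$$g_h=4(\lambda_av_\phi c_\alpha-\lambda_bws_\alpha),\qquad g_H=4(\lambda_av_\phi s_\alpha+\lambda_bwc_\alpha).\tag{6}$$
The mixing-angle factors differ from those printed in the appendix of Ref. [4]. For $R=h,H$,
$$\Gamma(R\to SS)=\frac{g_R^2\,\beta}{32\pi m_R},\qquad \beta=\sqrt{1-4m_S^2/m_R^2}.\tag{7}$$

The spin-independent nucleon cross section is [4]
$$\sigma_{\rm SI}=\frac{\mathcal A^2f_N^2m_N^4}{4\pi(m_N+m_S)^2v^2},$$
where $f_N=0.30$ and
$$c_H\mathcal A=\frac{g_hc_\alpha}{m_h^2}+\frac{g_Hs_\alpha}{m_H^2}=\frac{4(\lambda_av_\phi\mathcal M_{22}^2-\lambda_bw\mathcal M_{12}^2)}{m_h^2m_H^2}.\tag{8}$$
The last form follows by inverting $\mathcal M^2$. The amplitude vanishes, for all quark flavors at once, at the blind spot
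$$\lambda_a=\lambda_b\,\frac{w\mathcal M_{12}^2}{v_\phi\mathcal M_{22}^2}.\tag{9}$$
At this point
$$g_h=-Cs_\alpha m_h^2,\qquad g_H=Cc_\alpha m_H^2,\qquad C=4\lambda_bw/\mathcal M_{22}^2 .\tag{10}$$

Annihilation survives the cancellation. For fermionic final states, $\sigma v_{\rm rel}=2A_f^2\,\Gamma^{\rm SM}_f(\sqrt s)/\sqrt s$, where $\Gamma_f^{\rm SM}$ is the partial width of an SM Higgs boson of mass $\sqrt s$ and
$$A_f=\frac{Cs_\alpha c_\alpha}{c_H}\,\frac{s\,(m_H^2-m_h^2)}{(s-m_h^2)(s-m_H^2)}.\tag{11}$$
The only zero is at $s=0$, and both poles remain.

## III. THEORETICAL CONSTRAINTS

### A. Perturbative unitarity

The eigenvalues of the scalar scattering matrix must be smaller than $8\pi=25.1$ in magnitude. They are listed in Ref. [4]. For $\lambda_3=0$, three of them are the eigenvalues of
$$\begin{pmatrix}24\lambda_1&12\lambda_2&4\lambda_a\\12\lambda_2&44\lambda_4&6\lambda_b\\4\lambda_a&6\lambda_b&12\lambda_S\end{pmatrix}.\tag{12}$$
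For positive diagonal entries, the triangle inequality bounds these by
$$N=\max(24\lambda_1,44\lambda_4,12\lambda_S)+\sqrt{144\lambda_2^2+36\lambda_b^2}+4|\lambda_a|.\tag{13}$$
Each remaining eigenvalue is bounded by one of $8\max(\lambda_1,\lambda_4)+2|\lambda_5|$, $4|\lambda_2|+4|\lambda_5|$, $4|\lambda_a|$ and $4|\lambda_b|$. These four quantities are below 12 at all our points, so we need only check that $N<8\pi$.

### B. Boundedness and the global minimum

The bounded-from-below conditions of Ref. [4], also used in Ref. [6], test the multiplets two at a time. This is not sufficient, because copositivity of a $3\times3$ matrix involves a further condition [13]. For example, take
$$\lambda_1=\lambda_4=\lambda_S=\lambda>0,\qquad \lambda_3=\lambda_5=0,\qquad \lambda_2=\lambda_a=\lambda_b=-\tfrac32\lambda .$$
All the pairwise conditions hold. Along ${\rm Tr}\,\Phi^\dagger\Phi={\rm Tr}\,X^\dagger X=S^2$, however, the quartic potential equals $-\frac32\lambda S^4$. We therefore derive a sufficient condition that covers all of field space.

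Use SU(2)$_L$ to set $\Phi=(\phi/\sqrt2)I$. Decompose $X$ into its custodial singlet, triplet and fiveplet parts. Let $y_1={\rm Tr}X/\sqrt3$, and let $y_3$ and $y_5$ be the norms of the other two parts, so that
$$y^2\equiv{\rm Tr}\,X^\dagger X=y_1^2+y_3^2+y_5^2 .$$
On the part with custodial spin $j$, one has $t^aXt^a=[2-\frac12j(j+1)]X$. The $\lambda_5$ and $M_1$ terms of Eq. (2) are then
$$-\tfrac14\lambda_5\phi^2(2y^2-y_3^2-3y_5^2)\qquad\text{and}\qquad-2kw\,\phi^2y_1 .$$

Define $\Delta_\phi=\phi^2-v_\phi^2$ and $\Delta_y=y^2-w^2$. Completing the square in $y_1$ and using the minimization conditions gives, for $\lambda_3=M_2=0$,
$$\begin{aligned}V-V_0={}&\lambda_1\Delta_\phi^2+\nu\Delta_\phi\Delta_y+\lambda_4\Delta_y^2\\&+\phi^2\left[k(y_1-w)^2+(k+\tfrac14\lambda_5)y_3^2+(k+\tfrac34\lambda_5)y_5^2\right]\\&+S^2\left(\tfrac12m_S^2+\lambda_a\Delta_\phi+\lambda_b\Delta_y\right)+\lambda_SS^4,\end{aligned}\tag{14}$$
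where $V_0$ is the value in the desired vacuum.

Suppose that $\lambda_4>0$, $\lambda_b\geq0$ and $\hat k\equiv\min(k,k+\frac34\lambda_5)>0$. Set $d=y-w$ and $r=w^2/v_\phi^2$. Since $y_1\leq y$, the square bracket in Eq. (14) is at least $\hat kd^2$. Since $\Delta_y=d^2+2wd$, we also have
$$\phi^2d^2=v_\phi^2d^2+\Delta_\phi(\Delta_y-2wd),\qquad \lambda_b\Delta_y\geq2\lambda_bwd .$$
Inserting these relations and completing the squares in $\Delta_y$ and $d$ yields
$$\begin{aligned}V-V_0\geq{}&\lambda_4\Big[\Delta_y+\frac{\nu+\hat k}{2\lambda_4}\Delta_\phi\Big]^2+\hat kv_\phi^2\Big[d+\frac{w(\lambda_bS^2-\hat k\Delta_\phi)}{\hat kv_\phi^2}\Big]^2\\&+p_1\Delta_\phi^2+(\lambda_a+2r\lambda_b)\Delta_\phi S^2+p_2S^4+\tfrac12m_S^2S^2,\end{aligned}\tag{15}$$
where
$$p_1=\lambda_1-\hat kr-\frac{(\nu+\hat k)^2}{4\lambda_4},\qquad p_2=\lambda_S-\frac{r\lambda_b^2}{\hat k}.$$

Hence $V\geq V_0$ everywhere if
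$$p_1>0,\qquad p_2>0,\qquad(\lambda_a+2r\lambda_b)^2<4p_1p_2 .\tag{16}$$
Equality requires $\Delta_\phi=S=d=0$, and Eq. (14) then forces $y_1=w$. Thus Eq. (16) guarantees that the desired vacuum is the unique global minimum, up to gauge transformations.

## IV. THERMAL RELIC DENSITY

### A. Bounds on freeze-out

With $x=m_S/T$, the yield obeys [14]
$$\frac{dY}{dx}=-L(x)\,(Y^2-Y_{\rm eq}^2),\qquad L=\sqrt{\frac\pi{45}}\;\frac{g_*^{1/2}M_{\rm Pl}\,m_S\langle\sigma v_{\rm rel}\rangle}{x^2},\tag{17}$$
where $M_{\rm Pl}=1.22\times10^{19}$ GeV, $Y_{\rm eq}=45x^2K_2(x)/(4\pi^4h_{\rm eff})$, and
$$\langle\sigma v_{\rm rel}\rangle=\frac1{8m_S^4TK_2^2(x)}\int_{4m_S^2}^\infty\sigma\,(s-4m_S^2)\sqrt s\,K_1(\sqrt s/T)\,ds.\tag{18}$$

Masses and widths in the numerical formulas below are in GeV. The observed $\Omega h^2=0.12$ [15] corresponds to $Y_{\rm obs}=4.38\times10^{-10}/m_S$. From the SM equation of state [16] we need only the following bounds:

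- $g_*^{1/2}\geq8$ for $T\geq0.7$ GeV;
- $h_{\rm eff}\geq70$ for $T\geq1.4$ GeV;
- $g_*^{1/2}\leq10$ and $h_{\rm eff}\leq90$ for $T\leq2.4$ GeV.

Let $J(x_1,x_2)=\int_{x_1}^{x_2}L\,dx$. Because $Y_{\rm eq}$ decreases, the difference $Z=Y-Y_{\rm eq}(x_1)$ obeys $Z'\leq-LZ^2$ wherever $x\geq x_1$ and $Z>0$. A solution that starts in equilibrium also satisfies $Y\geq Y_{\rm eq}$ and $Y'\geq-LY^2$. Integrating the two differential inequalities gives
$$\left[\frac1{Y_{\rm eq}(x_0)}+J(x_0,\infty)\right]^{-1}\leq Y(\infty)\leq Y_{\rm eq}(x_1)+\frac1{J(x_1,x_2)}\tag{19}$$
for any $x_0$ and any $x_1<x_2$. The upper bound remains valid if some annihilation channels are omitted from $J$.

### B. Annihilation through a pole

Consider a narrow state $R$ with mass $m_R=2m_S(1+\delta)$. Let $\Gamma_{\rm inv}$ and $\Gamma_{\rm vis}$ be its widths into $SS$ and into SM particles, and define $\Gamma_{\rm eff}^{-1}=\Gamma_{\rm inv}^{-1}+\Gamma_{\rm vis}^{-1}$. In the narrow width approximation, Eq. (18) gives
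$$\langle\sigma v_{\rm rel}\rangle=\frac{4\pi^2m_R^2\Gamma_{\rm eff}K_1(m_R/T)}{m_S^4TK_2^2(x)}=16\pi^{3/2}\rho\,\frac{\Gamma_{\rm eff}}{m_S^3}\,[(1+\delta)x]^{3/2}e^{-2\delta x}.\tag{20}$$
The factor $\rho$ collects the corrections to the leading asymptotic forms of the Bessel functions. It satisfies $\rho\leq1$, and $\rho\geq0.87$ for $x\geq27$.

Take $40\leq m_S\leq81$ GeV, $x_1=27$ and $x_2=54$. Then $Y_{\rm eq}(27)<5.9\times10^{-13}<0.11\,Y_{\rm obs}$. Replacing $x^{-1/2}$ by $54^{-1/2}$ in the integrand gives
$$J(27,54)\geq2.0\times10^{21}\,\frac{\Gamma_{\rm eff}\,I(\delta)}{m_S^2},\qquad I(\delta)=\frac{e^{-54\delta}-e^{-108\delta}}{2\delta\sqrt{54}}.$$
By Eq. (19), $\Omega h^2<0.12$ whenever
$$\Gamma_{\rm eff}\geq\Gamma_*\equiv1.3\times10^{-12}\,m_S^3/I(\delta).\tag{21}$$

### C. The $HH$ final state

Now take $81\ {\rm GeV}\leq m_H\leq m_S\leq1$ TeV, and let $\alpha$ and $s_H$ be small. At the blind spot, the $SS\to HH$ amplitude has magnitude $4\lambda_b$, up to corrections of second order in these angles. No propagator can go on shell in this mass range.

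The final-state velocity is at least the initial one, so $\sigma\geq\lambda_b^2/(2\pi s)$. Using $\int_{2x}^\infty(z^2-4x^2)K_1(z)\,dz=4xK_1(2x)$ in Eq. (18), we find for $x\geq27$
$$\langle\sigma v_{\rm rel}\rangle\geq\frac{\lambda_b^2K_1(2x)}{2\pi m_S^2\,xK_2^2(x)}\geq\frac{0.078\,\lambda_b^2}{m_S^2\sqrt x}.\tag{22}$$
This gives $J(30,60)\geq5.2\times10^{15}\lambda_b^2/m_S$. Also $Y_{\rm eq}(30)<3.4\times10^{-14}<0.08\,Y_{\rm obs}$. Hence $\Omega h^2<0.12$ at
$$\lambda_b=m_S/(1400\ {\rm GeV}),\tag{23}$$
with a margin of more than 5% in $J$.

### D. Imposing the relic density

Fix the GM parameters and $m_S$, and vary $\lambda_b$ with $\lambda_a$ given by Eq. (9). The relic density is continuous in $\lambda_b$. As $\lambda_b\to0$ we have $J\to0$, and the lower bound in Eq. (19) gives too much dark matter. Therefore, if Eq. (21) or (23) holds at some $\lambda_b$, a smaller positive value gives exactly $\Omega h^2=0.12$.

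Equation (17) assumes kinetic equilibrium. Near a pole, early kinetic decoupling can change the abundance by up to an order of magnitude [17]. We do not include this effect, which would shift the values of $\lambda_b$ or $m_S$ selected at our resonant points.

## V. CONSTRUCTION OF THE PARAMETER POINTS

### A. A family covering 40 GeV to 1 TeV

We fix
$$\lambda_2=-\tfrac1{30},\qquad\lambda_4=\tfrac25,\qquad\lambda_5=\tfrac13,\qquad\lambda_S=\tfrac15,\qquad\lambda_3=M_2=0,\tag{24}$$
so that $\nu+k=-\frac15$ and $\hat k=k$. The value of $\lambda_5$ lifts the charged scalars above $H$. The value of $\lambda_2$ makes their contributions to $h\to\gamma\gamma$ nearly cancel.

The free GM parameters are $m_H$ and $\alpha$, with $\alpha$ taking the sign of $m_h-m_H$. They determine $\mathcal M^2$, and Eq. (3) then gives $\lambda_1$, $k$ and $w$. We always keep $|s_\alpha|\leq0.1$ and $v_\chi\leq0.5$ GeV. To better than one part in $10^3$,
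$$w=\frac{|(m_H^2-m_h^2)s_\alpha c_\alpha|\;v}{2\mathcal M_{22}^2+\frac45v^2},\qquad m_3^2=\mathcal M_{22}^2+\frac{v^2}6,\qquad m_5^2=\mathcal M_{22}^2+\frac{v^2}2 .\tag{25}$$

All points chosen below have $80.8\ {\rm GeV}\leq m_H\leq1$ TeV and $0<\lambda_b\leq1$. They satisfy
$$0.0319<\lambda_1<0.0326,\qquad0.05<k<8.3,\qquad r<1.3\times10^{-5},\qquad|\lambda_a|<10^{-3}.$$
It follows that $N<23.7$, $p_1>0.006$ and $p_2>0.19$. Unitarity and Eq. (16) therefore hold throughout the family.

#### 1. Singlet masses from 81 GeV to 1 TeV

Choose $m_H=m_S$ and $|s_\alpha|=10^{-3}$. If $m_S=m_h$, take $m_H$ arbitrarily close to $m_S$ from below. Equation (25) gives $s_H<10^{-3}$, so the corrections neglected in Sec. IV C are far smaller than the margin found there. Equation (23) requires $\lambda_b<0.72$. A point with the observed relic density therefore exists for each of these masses.

#### 2. Singlet masses from 40 to 81 GeV

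Here we use the $H$ pole. Choose $m_H=2.02\,m_S$, so that $\delta=0.01$ and $I=1.65$. For $61<m_S<63.4$ GeV this would bring $H$ too close to $h$. In that interval we instead hold $m_H=128.07$ GeV, which gives $0.01<\delta<0.05$ and $I>0.085$.

Now increase $|\alpha|$ from zero until either $v_\chi=0.5$ GeV or $|s_\alpha|=0.1$. There are three cases.

(a) The increase stops at $v_\chi=0.5$ GeV, so $w=0.866$ GeV. Equation (25) gives $|\mathcal M_{12}^2|\geq216$ GeV$^2$. Since $|m_H^2-m_h^2|\leq11150$ GeV$^2$, we have $|s_\alpha|\geq0.019$.

(b) It stops at $|s_\alpha|=0.1$ with $\delta=0.01$. The smallest $w$ occurs at $m_S=61$ GeV and equals 0.137 GeV.

(c) We are in the interval with $m_H=128.07$ GeV. The increase stops at $|s_\alpha|=0.1$, with $w=0.234$ GeV.

The widths of an SM Higgs boson of mass $m_H$ into fermions and gluons sum to more than $2\times10^{-5}m_H$ in this range [18]. Thus $\Gamma_{\rm vis}\geq2\times10^{-5}s_\alpha^2m_H$. At $\lambda_b=1$, Eq. (10) gives $g_H\geq3.92\,w$, and $\beta\geq0.14$. Equations (7) and (21) then yield the following bounds, in GeV.

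| Case | $\Gamma_*$ at most | $\Gamma_{\rm vis}$ at least | $\Gamma_{\rm inv}$ at least |
|---|---|---|---|
| (a) | $2.6\times10^{-9}m_H$ | $7.2\times10^{-9}m_H$ | $9\times10^{-5}$ |
| (b) | $4.2\times10^{-7}$ | $1.6\times10^{-5}$ | $2.4\times10^{-6}$ |
| (c) | $3.9\times10^{-6}$ | $2.5\times10^{-5}$ | $9\times10^{-6}$ |

In each case $\Gamma_{\rm eff}>\Gamma_*$, so some $\lambda_b<1$ gives the observed relic density. This completes the construction for all masses from 40 GeV to 1 TeV.

The table also shows that $\Gamma_{\rm vis}>2\Gamma_*$. Equation (21) is therefore met before $\Gamma_{\rm inv}$ reaches $2\Gamma_*$, and the solution can be chosen with
$$\Gamma_{\rm inv}<2\Gamma_*,\qquad g_H<1\ {\rm GeV}.\tag{26}$$

### B. A point on the flat direction

For $s_H\neq0$, setting $\kappa_f=\kappa_V=\kappa$ in Eq. (4) gives
$$(c_\alpha,-s_\alpha)=\frac\kappa v\,(v_\phi,w),\qquad\kappa^{-2}=1-\tfrac58s_H^2 .\tag{27}$$
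Thus $h$ points along the vev. By Eq. (3), this requires
$$4\nu v_\phi^2=m_h^2-\mathcal M_{22}^2,\qquad8\lambda_1v_\phi^2=m_h^2-4\nu w^2.\tag{28}$$

We also need $\kappa_\gamma=\kappa$, which means $F=0$. Let $\bar m^2=2kv_\phi^2$, so that $3c_H^2m_3^2=2\bar m^2+m_5^2$. Using Eq. (A4), the condition becomes
$$5A_0(m_5)\,\frac{m_h^2+2m_5^2-\bar m^2}{m_5^2}+A_0(m_3)\,\frac{3c_H^2m_h^2+2m_5^2+\bar m^2}{2\bar m^2+m_5^2}=0.\tag{29}$$
The left side is positive at $\bar m^2=m_5^2$ and negative at large $\bar m^2$, so a root exists.

Finally, Eqs. (1), (7) and (27) fix the coupling to dark matter,
$$|g_h|=\kappa^2s_H\sqrt{20\pi m_h\Gamma_{\rm SM}/\beta}.\tag{30}$$
Equations (9) and (10) then determine $\lambda_a$ and $\lambda_b$.

We choose $s_H=0.17$, $m_5=375$ GeV, $\lambda_4=\frac18$ and $\lambda_S=\frac15$. The root of Eq. (29) is $\bar m^2=3.200\times10^5$ GeV$^2$, where the two terms equal $\mp0.278$. The resulting parameters are
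$$\begin{gathered}\kappa^2=1.0184,\qquad s_\alpha=-0.1051,\qquad m_3=518\ {\rm GeV},\qquad m_H=569\ {\rm GeV},\\
\lambda_1=0.04048,\qquad\lambda_2=0.408,\qquad\lambda_5=-2.035,\qquad M_1=322\ {\rm GeV},\\
\lambda_b=1.873/\sqrt\beta,\qquad\lambda_a=-0.01062\,\lambda_b .\end{gathered}\tag{31}$$

Only $m_S$ remains free. For $52\leq m_S\leq57$ GeV we have $2.51<\lambda_b<2.93$, so $N<24$. With $\nu=-1.2977$, $\hat k=1.1965$ and $r=0.01116$, we find
$$p_1=0.0066,\qquad p_2>0.119,\qquad|\lambda_a+2r\lambda_b|<0.035 .$$
Equation (16) holds over this whole interval.

On the flat direction the $h$ pole has $\Gamma_{\rm eff}=(\kappa^2-1)\Gamma_{\rm SM}=7.5\times10^{-5}$ GeV, independent of $m_S$. At $m_S=57$ GeV we have $\delta=0.0965$ and $I=0.00383$, so $\Gamma_*=6.3\times10^{-5}$ GeV. Hence $\Omega h^2<0.12$ at this mass.

At $m_S=52$ GeV we have $\delta=0.202$, and we apply the lower bound in Eq. (19) with $x_0=22$. The three contributions are as follows.

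- The equilibrium term satisfies $1/Y_{\rm eq}(22)<2.0\times10^{10}$.
- Since $\int_{22}^\infty x^{-1/2}e^{-2\delta x}dx<7.4\times10^{-5}$, the pole contributes less than $8\times10^9$ to $J$.
- The off-pole cross section from Eq. (11) is below $10^{-11}$ GeV$^{-2}$ and contributes less than $10^9$.

Together these give $\Omega h^2>0.4$. By continuity, some $m_S$ between 52 and 57 GeV gives the observed relic density.

## VI. COLLIDER CONSTRAINTS ON THE ADDITIONAL SCALARS

Reference [4] imposed $m_3,m_5\geq76$ GeV and the $b\to s\gamma$ bound on $v_\chi$ from Ref. [3]. Both constructions satisfy these by wide margins. We also compare them with further searches.

The family of Sec. V A has $m_3>128$ GeV, $m_5>191$ GeV and $m_H+m_3>209$ GeV. Every pair production channel was therefore closed at LEP. This requirement is what sets our endpoint of 40 GeV. Single production of $H$ is at most 1.2% of the SM rate, below the LEP limit [19]. Single production of $H_3$ and $H_5$ scales as $s_H^2$, and $s_H<0.006$ is far below the smallest value, 0.10, excluded in vector boson fusion [20].

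ATLAS excludes pair-produced doubly charged scalars between 200 and 350 GeV if they decay entirely to $W^\pm W^\pm$ [21]. Reference [6] found that evading this search at small $v_\chi$ requires $m_5-m_3\gtrsim30$ GeV, so that cascade decays take over. By Eq. (25), our splitting exceeds 30 GeV whenever $m_5\leq350$ GeV. The competing widths are
$$\Gamma(H_5^{++}\to W^+W^+)<\frac{s_H^2m_5^3}{16\pi v^2},\qquad\Gamma(H_5^{++}\to H_3^+W^{+*})\simeq\frac{3G_F^2(m_5-m_3)^5}{5\pi^3}.$$
They give a $W^+W^+$ branching ratio of at most about 20% in this mass range. For $m_S>304$ GeV, the fiveplet is heavier than 350 GeV.

The point of Sec. V B also lies above the pair production limit. At $m_5=375$ GeV, the expected ATLAS limit from vector boson fusion is $s_H<0.17$, and the observed limit is weaker because of a $3.3\sigma$ local excess [20]. The CMS limits on $s_H$ are about 0.2 or weaker [22]. The $H_3^0Zh$ coupling is proportional to $s_\alpha v_\phi+c_\alpha w$ [3] and vanishes by Eq. (27). The state $H$ is produced at 1% of the SM rate in gluon fusion and 3% in vector boson fusion.

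We have not made a channel-by-channel comparison with all LHC searches. In particular, multilepton and multi-$b$ searches may be sensitive to the cascades $H_5\to H_3\to H$ in the family for $m_S\lesssim300$ GeV. Settling this requires an event simulation.

## VII. CONSTRAINTS FROM DARK MATTER SEARCHES

### A. Direct detection

All our points have $\sigma_{\rm SI}=0$ at tree level. If $\lambda_a$ is displaced from Eq. (9) by $\delta\lambda_a$, Eq. (8) gives
$$\sigma_{\rm SI}\simeq5\times10^{-41}\,(\delta\lambda_a)^2\left(\frac{50\ {\rm GeV}}{m_S}\right)^2{\rm cm}^2.\tag{32}$$
The cross section stays below $10^{-49}$ cm$^2$, and hence below the neutrino floor, for $|\delta\lambda_a|\lesssim4\times10^{-5}(m_S/50\ {\rm GeV})$. This measures the tuning involved. Because $\mathcal A$ has a simple zero in $\lambda_a$, small radiative corrections move the blind spot for a given target but do not remove it.

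### B. Indirect detection

The Fermi dwarf galaxy limits used in Ref. [4] are of order $10^{-26}$ cm$^3$/s or weaker in our mass range [23].

For $m_H=m_S$, the rate for $SS\to HH$ vanishes at rest, and the other open tree-level channels are of fourth order in the mixing angles. For the resonant points of the family, $H$ exchange at rest gives
$$\sigma v_{\rm rel}\simeq\frac{64\pi\,\Gamma_{\rm inv}\Gamma_{\rm vis}}{\beta^5m_H^4}.$$
Equation (26) and $\Gamma_{\rm vis}<2\times10^{-5}m_H$ limit this to about $2\times10^{-28}$ cm$^3$/s. For the point on the flat direction, Eq. (11) also gives less than $2\times10^{-28}$ cm$^3$/s. We have not considered loop-induced gamma-ray lines.

Exchange of $h$ matters only very near $m_S=m_h/2$. There Eq. (26) gives $g_H<0.27$ GeV and $|g_h|<0.026$ GeV. The annihilation rate then stays below $10^{-27}$ cm$^3$/s unless $|m_S-m_h/2|<0.05$ GeV.

Inside this narrow interval we can instead choose $\lambda_a$ so that $g_h=0$. Then $g_H=4\lambda_bw/c_\alpha$, so the argument of Sec. V A is unchanged. Equation (8) gives $\sigma_{\rm SI}<3\times10^{-50}$ cm$^2$, which is still below the floor.

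## VIII. CONSTRAINTS FROM HIGGS BOSON PROPERTIES

### A. Invisible width and signal strengths

In the family of Sec. V A, Eqs. (10) and (26) give $|g_h|<0.25$ GeV whenever $h\to SS$ is open. The invisible branching ratio is then below 0.2%, compared with the limit of 10.7% [24]. The decay $h\to HH$ is closed. By Eq. (4), $\kappa_f$ and $\kappa_V$ lie within 0.7% of unity.

To leading order in the mixing angles, the appendix gives $g_5=v/5$ and $g_3=-7v/15$. With $u=m_H^2/v^2\geq0.107$,
$$F=\frac{A_0(m_5)}2\left[\frac1{u+\frac12}-\frac{7/15}{u+\frac16}\right]-\frac{7\,[A_0(m_3)-A_0(m_5)]}{30\,(u+\frac16)}.\tag{33}$$
The first square bracket lies between $-0.06$ and $0.31$, and $\frac13\leq A_0(m_5)\leq A_0(m_3)<0.39$. Hence $|F|<0.07$, and $\kappa_\gamma$ is within 2% of unity. All these shifts are smaller than the uncertainties of the Run 2 measurements [25].

At the point of Sec. V B, the couplings to fermions, gluons, weak bosons and photons all equal $\kappa$, and Eq. (1) holds. The corresponding signal strengths equal one at leading order. The invisible rate is $\kappa^2-1=1.8\%$ of the SM production rate.

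The same cancellation acts in $h\to Z\gamma$. The diagonal $Z$ couplings of $H_3^+$, $H_5^+$ and $H_5^{++}$ are proportional to their charges, so their loops have the same relative weights as in Eq. (5). They cancel up to terms suppressed by $m_Z^2/m_5^2$. The quartic couplings at this point are large, however, and higher-order corrections to the Higgs couplings need not be small compared with $\kappa-1$.

### B. An upper bound on $m_H$ along the flat direction

We now allow arbitrary $\lambda_3$ and $M_2$, and do not impose Eq. (9). We assume only that $\kappa_f=\kappa_V=\kappa>1$ and that $h\to SS$ supplies the width in Eq. (1).

Equation (6) implies $c_\alpha g_H-s_\alpha g_h=4\lambda_bw$. Eliminating $g_H$ from Eq. (8) gives
$$c_H\mathcal A=g_h\left(\frac{c_\alpha}{m_h^2}+\frac{s_\alpha^2}{c_\alpha m_H^2}\right)+\frac{4\lambda_bws_\alpha}{c_\alpha m_H^2}.\tag{34}$$
Suppose that experiment limits $|\mathcal A|$ to a fraction $\epsilon<1$ of the $h$-exchange amplitude. The last term must then have magnitude at least $(1-\epsilon)|g_h|c_\alpha/m_h^2$.

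Unitarity requires $|\lambda_b|<4\pi/3$, because $6\lambda_b$ is an entry of a symmetric matrix whose eigenvalues are bounded by $8\pi$. Inserting $w|s_\alpha|=\frac38\kappa vs_H^2$ and Eq. (30), we obtain
$$m_H^2<\frac{2\pi v\,m_h^2}{\sqrt{20\pi m_h\Gamma_{\rm SM}}}\;\frac{s_H\sqrt\beta}{(1-\epsilon)\kappa^3c_H^2}\simeq(2.06\ {\rm TeV})^2\,\frac{s_H\sqrt\beta}{(1-\epsilon)\kappa^3c_H^2}.\tag{35}$$

For $s_H=0.17$ and $m_S\geq52$ GeV, $h$ exchange alone would give $\sigma_{\rm SI}>9\times10^{-47}$ cm$^2$. The LZ limit at these masses is $(2\text{–}3)\times10^{-48}$ cm$^2$ [26], so $\epsilon<0.2$. Equation (35) then requires $m_H<830$ GeV.

## IX. CONCLUSIONS

We have shown that the singlet extension of the GM model contains thermal dark matter below the neutrino floor at every mass from 40 GeV to 1 TeV. This lowers the smallest mass found in Ref. [4] by 17 GeV and closes the gap between 62 and 150 GeV. The construction uses a single family of GM potentials, whose vacuum is the global minimum by Eq. (15). We do not claim that 40 GeV is the smallest possible mass.

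We have also exhibited a point that realizes the flat direction for which the model was proposed. It has the observed relic density, no tree-level direct detection signal, and $m_S<57$ GeV with the conventional ordering $m_H>m_h$. Any realization of the flat direction that suppresses direct detection must obey Eq. (35).

These results hold at leading order and with kinetic equilibrium assumed, and the points are tuned. The most useful next steps are a phase-space treatment of the resonant points and a recast of LHC searches for the cascade decays. Because direct detection cannot reach these points, searches for the additional scalars are the main way to test them.

## APPENDIX: COUPLINGS OF $h$ TO THE CHARGED SCALARS

Let $W(\phi,y_1)$ be the potential at $y_3=y_5=S=0$, and let $W_\phi$ and $W_y$ be its derivatives. The couplings follow by applying $\partial_h=c_\alpha\partial_\phi-s_\alpha\partial_{y_1}$ to the field-dependent mass matrices.

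From Eq. (14), the fiveplet mass squared is $2\nu\Delta_\phi+4\lambda_4\Delta_y+(2k+\frac32\lambda_5)\phi^2$. Therefore
$$g_5=(4\lambda_2+\lambda_5)v_\phi c_\alpha-8\lambda_4ws_\alpha.\tag{A1}$$

For the two custodial triplets, SU(2)$_L\times$SU(2)$_R$ invariance implies that the mass matrix maps $(\phi,\sqrt{8/3}\,y_1)$ to $(W_\phi,\sqrt{8/3}\,W_y)$. The matrix therefore has the form
$${\rm diag}\!\left(\frac{W_\phi}\phi,\frac{W_y}{y_1}\right)+B\,nn^T,\qquad n=\left(-\sqrt{8/3}\,y_1,\ \phi\right)^T.\tag{A2}$$
Matching the coefficient of $y_3^2$ in Eq. (14) gives $B=\frac12\lambda_5+2kw/y_1$.

We project onto the $H_3$ direction $(-s_H,c_H)$ and use $\partial_h(W_\phi,W_y)=m_h^2(c_\alpha,-s_\alpha)$. The result is
$$g_3=m_h^2\left(\frac{s_H^2c_\alpha}{v_\phi}-\frac{c_H^2s_\alpha}w\right)+\frac{2kv^2s_\alpha}w+\frac{2m_3^2\kappa_V}v.\tag{A3}$$

For small mixing, $s_\alpha/w\to4\nu v/(m_H^2-m_h^2)$ and $2kv^2\to m_H^2$. Then $g_5\to(4\lambda_2+\lambda_5)v$ and $g_3\to(4\lambda_2-\lambda_5)v$, in agreement with Ref. [12].

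On the flat direction, Eqs. (27) and (28) reduce Eqs. (A1) and (A3) to
$$g_5=\frac\kappa v\left(m_h^2+2m_5^2-\bar m^2\right),\qquad g_3=\frac\kappa v\left(m_h^2+2m_3^2-\frac{\bar m^2}{c_H^2}\right).\tag{A4}$$
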